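\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}{\mathbf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The origin of the outlier of a nearly Hermitian random matrix}
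\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mat H$ be a normalized $n\times n$ Wigner matrix, let $v$ be a unit vector, and let $0<\varphi<\pi$. As $t$ increases from $0$ to $\infty$, exactly one eigenvalue of $\mat H+te^{\I\varphi}vv^*$ escapes to infinity. We determine where it comes from, answering a question of Dubach and Erd\H{o}s. Its starting point lies at distance of order $n^{-1/3}$ from $2\cos\varphi$ and, after rescaling, converges to a universal law. This law describes the point where a level curve of a Gaussian analytic function with linear drift lands on the real axis. It has no atoms, and its tails decay like $\exp(-\Theta(x^3))$. We also obtain the scaling limit of the trajectory of the outlier, back to time $0$, and we show that every other eigenvalue stays close to its starting point for all time.
\end{abstract}

\maketitle

\section{Introduction and notation}

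A basic task in perturbation theory is to follow an individual eigenvalue while a perturbation is switched on. Let $\mat H$ be an $n\times n$ Hermitian matrix, let $v$ be a unit vector, and let $\theta$ be a complex number of modulus one. The eigenvalues of
\begin{equation}\label{eq:model}
\mat H(t):=\mat H+t\theta vv^*,\qquad t\ge0,
\end{equation}
can be listed as continuous functions $\lambda_1(t),\dots,\lambda_n(t)$ with $\lambda_1(0)\le\dots\le\lambda_n(0)$; see \cite[Section II.5]{Kato}. We call these functions the \emph{trajectories}. Exactly one of them is unbounded (Lemma \ref{lem:criterion}). We call it the \emph{outlier}, denote its index by $j_*$, and write $\lambda_*:=\lambda_{j_*}$. The eigenvalue $\lambda_*(0)$ of $\mat H$ is the \emph{origin} of the outlier.

When $\theta=1$, interlacing settles the matter. One may take $j_*=n$, and each of the other trajectories is trapped between two consecutive eigenvalues of $\mat H$. When $\theta$ is not real, the eigenvalues leave the real line and can pass around one another. The origin then depends on $v$, and it does so discontinuously.

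\begin{example}\label{ex:two}
Let $\mat H=\diag(-1,1)$, $v=(\sqrt p,\sqrt{1-p})^{\mathrm T}$, and $\theta=\I$. The eigenvalues of $\mat H(t)$ are
$$\frac{\I t}2\pm\sqrt{1-\frac{t^2}4-\I t(2p-1)}.$$
The outlier starts from $-1$ if $p>1/2$ and from $1$ if $p<1/2$. If $p=1/2$, the two trajectories collide at $t=2$.
\end{example}

\begin{question}\label{q:main}
Suppose $\mat H$ is a large random matrix and $\theta$ is not real. Which eigenvalue of $\mat H$ becomes the outlier, and how far do the others travel?
\end{question}

For $\theta=\I$, the question of the origin was raised by Dubach and Erd\H{o}s \cite{DE}. In that case \eqref{eq:model} is, up to complex conjugation, the standard model of a chaotic quantum system with one open channel \cite{FS,SZ}. The outlier is the broad resonance that forms at strong coupling, and the question is which level of the closed system turns into it.

Much is known about the spectrum at a given time. The next statement is a special case of a theorem of O'Rourke and Wood, which builds on the description of the outliers in \cite{OR}.

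\begin{theorem}[O'Rourke--Wood \cite{OW}]\label{thm:ow}
Let $\sqrt n\,\mat H$ be a real symmetric Wigner matrix whose entries have mean zero, variance one and finite moments of all orders. Fix $t\ne1$ and $\eps>0$. Almost surely, for large $n$, every eigenvalue of $\mat H(t)$ is within $n^{-1+\eps}$ of the real line, except that for $t>1$ there is one eigenvalue at $t\theta+(t\theta)^{-1}+o(1)$.
\end{theorem}

Rochet \cite{R} found the fluctuations of this eigenvalue. For $\theta=\I$, Dubach and Erd\H{o}s \cite{DE} proved that it can be distinguished from the rest of the spectrum as soon as $t>1+n^{-1/3+\eps}$. Fyodorov, Khoruzhenko, and Poplavskyi \cite{FKP} computed the density of eigenvalues in the window $t=1+O(n^{-1/3})$ when $\mat H$ is drawn from the Gaussian unitary ensemble. Surveys can be found in \cite{DR,F}.

These results do not answer Question \ref{q:main}. For $t<1$ the future outlier is hidden among the other eigenvalues, at heights where resolvent estimates give little information. Bounds on the unlabelled spectrum do not prevent it from travelling a long way along the real axis during that time. In this paper we rule out such motion and answer the question for Wigner matrices.

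\subsection{Random matrix models}

\begin{definition}[Wigner matrix]
Let $\xi$ be a complex random variable and $\xi_0$ a real one. A \emph{Wigner matrix} with atom variables $\xi,\xi_0$ is an $n\times n$ Hermitian matrix $\mat W$ whose entries on and above the diagonal are independent, distributed as $\xi_0$ on the diagonal and as $\xi$ above it.
\end{definition}

\begin{definition}[Condition {\bf C}]
We say that condition {\bf C} holds if $\mat H=\mat W/\sqrt n$, where $\mat W$ is a Wigner matrix whose atom variables do not depend on $n$, have mean zero and finite moments of all orders, and satisfy $\E|\xi|^2=1$ and $\E\xi_0^2>0$, and if $v=v_n$ is a deterministic unit vector. We require in addition one of the following.
\begin{enumerate}[(i)]
\item $\xi$ and $v$ are real. In this case we set $\beta:=1$.
\item $\E\xi^2=0$. In this case we set $\beta:=2$.
\end{enumerate}
\end{definition}

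The entries may be discrete, so trajectories may collide as in Example \ref{ex:two}. Our results hold for every continuous labelling, chosen measurably.

We write $\rho_{\mathrm{sc}}(x)=\frac1{2\pi}\sqrt{(4-x^2)_+}$ for the semicircle density and $m(z)=\int\rho_{\mathrm{sc}}(x)(x-z)^{-1}dx$ for its Stieltjes transform. Recall that $|m|\le1$ and
\begin{equation}\label{eq:m}
m(z)+\frac1{m(z)}+z=0.
\end{equation}
The restriction of $m$ to the upper half-plane extends continuously to $\R$ and analytically across $(-2,2)$, with $m(2\cos\psi)=-e^{-\I\psi}$ for $0\le\psi\le\pi$.

\subsection{Notation}
Throughout, $\theta=e^{\I\varphi}$ for a fixed $\varphi\in(0,\pi)$, and
\begin{equation}\label{eq:scales}
E_0:=2\cos\varphi,\qquad \kappa:=\Big(\frac2{\beta n}\Big)^{1/3},\qquad r:=2\kappa\sin\varphi .
\end{equation}
We write $\C^+$ for the open upper half-plane, $D(z,\rho)$ for an open disk, and $\id$ for the map $\zeta\mapsto\zeta$. A \emph{path} is a continuous map from an interval, not necessarily compact, into $\C^+$. We set
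$$\mat G(z):=(\mat H-z\mat I)^{-1},\qquad g(z):=v^*\mat G(z)v .$$
The positive constants $C,c$ may change from line to line. They may depend on $\varphi$ and on the atom variables, but not on $n$ or $v$. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-D})$ for every $D>0$.

\section{Main results}

\subsection{Global behavior of the trajectories}\label{sec:global}

Our first result locates the origin and confines all other trajectories, uniformly in time.

\begin{theorem}[Rigidity of the trajectories]\label{thm:rigid}
Assume condition {\bf C}, and let $\eps>0$. With overwhelming probability,
$$|\lambda_*(0)-E_0|\le n^{-1/3+\eps},$$
and for every $j\neq j_*$,
$$\sup_{t\ge0}|\lambda_j(t)-\lambda_j(0)|\le\frac{n^\eps}{n|\lambda_j(0)-E_0|^2+n^{1/3}}.$$
\end{theorem}

In particular, an eigenvalue that starts at a fixed distance from $E_0$ never moves by more than $n^{-1+\eps}$. Unlike Theorem \ref{thm:ow}, this controls the real parts of labelled eigenvalues.

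\subsection{The limiting curve}\label{sec:curve}

Let $\chi_0,\chi_1,\dots$ be independent standard complex Gaussian variables, and set
$$F(\zeta):=\sqrt2\sum_{k\ge0}\chi_k\frac{(\zeta-\I)^k}{(\zeta+\I)^{k+1}},\qquad\zeta\in\C^+.$$
This is the half-plane form of the Gaussian power series studied by Peres and Vir\'ag \cite{PV}. Its law is determined by
\begin{equation}\label{eq:cov}
\E F(\zeta)F(\omega)=0,\qquad\E F(\zeta)\overline{F(\omega)}=\frac{\I}{\zeta-\overline\omega}.
\end{equation}
Although $F$ oscillates without bound near the real line, one of the level curves of $\Re(\id+F)$ runs from infinity to a definite real point.

\begin{theorem}\label{thm:curve}
Almost surely, there is a unique path $\gamma:\R\to\C^+$ such that
$$\gamma(s)+F(\gamma(s))=\I s\quad\text{for all }s\in\R,\qquad\lim_{s\to+\infty}\gamma(s)/s=\I.$$
Moreover, the limit $X:=\gamma(-\infty):=\lim_{s\to-\infty}\gamma(s)$ exists and is real.
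\end{theorem}

\begin{theorem}\label{thm:law}
The law of $X$ is symmetric and has no atoms. There are constants $C,c>0$ such that, for all sufficiently large $x$,
$$e^{-Cx^3}\le\Prob(X\ge x)\le e^{-cx^3}.$$
\end{theorem}

\subsection{The origin of the outlier}\label{sec:origin}

We reparametrize time by $t=(1-\kappa s)^{-1}$. Thus $s=-\infty$ corresponds to $t=0$, and bounded values of $s$ correspond to the window $t=1+O(n^{-1/3})$. The rescaled outlier is
\begin{equation}\label{eq:gamman}
\gamma_n(s):=\frac1r\Big(\lambda_*\Big(\frac1{1-\kappa s}\Big)-E_0\Big),\qquad-\infty\le s<\kappa^{-1}.
\end{equation}
The following is our main result.

\begin{theorem}[Origin of the outlier]\label{thm:main}
Assume condition {\bf C}. For every $S\in\R$, the process $\gamma_n$ converges in distribution to $\gamma$, in the space of continuous functions on $[-\infty,S]$ with the uniform norm. In particular,
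$$\frac1{2\sin\varphi}\Big(\frac{\beta n}2\Big)^{1/3}\big(\lambda_*(0)-2\cos\varphi\big)\longrightarrow X$$
in distribution.
\end{theorem}

The limit does not depend on the atom variables, on $v$, on $\varphi$, or on $\beta$.

\begin{corollary}[Index of the outlier]\label{cor:index}
Assume condition {\bf C}, and let $q:=1-\frac\varphi\pi+\frac{\sin2\varphi}{2\pi}$. Then
$$\frac{\pi}{2\sin^2\varphi}\Big(\frac\beta2\Big)^{1/3}\,\frac{j_*-qn}{n^{2/3}}\longrightarrow X$$
in distribution. If $J_n$ is any deterministic set of $o(n^{2/3})$ consecutive indices, then $\Prob(j_*\in J_n)\to0$.
\end{corollary}

For $\theta=\I$, therefore, the outlier comes from the middle of the spectrum, but typically from an eigenvalue about $n^{2/3}$ places away from the median.

\begin{remark}
We do not have a closed formula for the law of $X$. Our proofs also use the rank one assumption in an essential way, since it places all trajectories in the zero set of a single harmonic function. The corresponding problem for higher rank remains open.
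\end{remark}

\subsection{Outline}

The starting point is the method of \cite{OW}. A determinant identity reduces the eigenvalue equation to $\theta g(z)=-1/t$, and the isotropic semicircle law compares $g$ with $m$. As in \cite{DE}, one then views the trajectories as level curves, here of $\Im(\theta g)$.

The additional ingredient is a way to control these curves below the scale where $g$ is close to $m$. If a harmonic function vanishes on a long curve close to the real axis, then it is small just above that curve. Hence one large value, at a height where $g$ is understood, blocks every level curve underneath it. This is a quantitative form of the classical argument with Koebe arcs; see MacLane \cite{Mac}.

Section \ref{sec:det} contains these deterministic estimates. Theorem \ref{thm:rigid} is proved in Section \ref{sec:proof:rigid}. The results of Sections \ref{sec:curve} and \ref{sec:origin} are proved in Sections \ref{sec:proof:curve} and \ref{sec:proof:origin}, respectively. The appendix establishes the Gaussian fluctuations of $g$ that we need.

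\section{Deterministic estimates for level curves}\label{sec:det}

We begin with the eigenvalue criterion of \cite{OW}, in a form adapted to trajectories.

\begin{lemma}[Eigenvalue criterion]\label{lem:criterion}
Let $\mat H$ be any Hermitian matrix. Each trajectory $\lambda_j$ is either constant or satisfies
\begin{equation}\label{eq:criterion}
\lambda_j(t)\in\C^+,\qquad\theta g(\lambda_j(t))=-1/t\qquad\text{for all }t>0 .
\end{equation}
The multiplicity of $z\in\C^+$ as an eigenvalue of $\mat H(t)$ equals its order as a zero of $1+t\theta g$. Exactly one trajectory is unbounded, and it satisfies $|\lambda_*(t)-t\theta|\le\|\mat H\|$ for $t>2\|\mat H\|$.
\end{lemma}

\begin{proof}
The identity $\det(\mat I+\mat A\mat B)=\det(\mat I+\mat B\mat A)$ gives
$$\det(\mat H(t)-z\mat I)=\det(\mat H-z\mat I)\,(1+t\theta g(z)),$$
which proves the claim about multiplicities. Write $g(z)=\sum_kp_k/(\nu_k-z)$ with distinct real $\nu_k$ and $p_k>0$. The right-hand side factors as $Q(z)R_t(z)$, where $R_t(z):=(1+t\theta g(z))\prod_k(\nu_k-z)$ and $Q$ is a polynomial with real roots that does not depend on $t$.

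Let $t>0$. Then $R_t(\nu_k)\ne0$, so at a zero of $R_t$ we have $g=-\overline\theta/t\in\C^+$. Such a zero lies in $\C^+$. Thus the sets $\{t>0:Q(\lambda_j(t))=0\}$ and $\{t>0:R_t(\lambda_j(t))=0\}$ are disjoint and closed in $(0,\infty)$, and they cover it. One of them is therefore empty, which gives the first claim.

Finally, $t\theta vv^*$ is normal, so every eigenvalue of $\mat H(t)$ is within $\|\mat H\|$ of $0$ or of $t\theta$. For $t>2\|\mat H\|$ these two disks are disjoint. Shrinking $\mat H$ to zero shows that the second disk contains exactly one eigenvalue, and by continuity its index does not depend on $t$.
\end{proof}

For $x\in\R$ and $\ell>0$, define the box and the seminorm
$$B(x,\ell):=\{z:|\Re z-x|\le\ell,\ 0<\Im z\le\ell\},$$
$$[u]_{x,\ell}:=\frac1{\ell^3}\int_{B(x,\ell)}|u(z)|\,\Im z\,dA(z),$$
where $dA$ is area measure. This seminorm is a weighted average of $|u|$. It is at most $\sup_{B(x,\ell)}|u|$ and is unchanged when $u$ and the box are translated and dilated together. If $B(x',\ell')\subset B(x,\ell)$, then $[u]_{x',\ell'}\le(\ell/\ell')^3[u]_{x,\ell}$. The weight $\Im z$ makes the seminorm finite for functions with simple poles on the real line.

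\begin{lemma}\label{lem:koebe}
There is an absolute constant $C_0$ such that the following holds for every harmonic function $u$ on $\C^+$.
\begin{enumerate}[(i)]
\item If $z\in B(x,2\ell)$, then $|u(z)|\le C_0(\ell/\Im z)^3[u]_{x,3\ell}$.
\item Let $0<y\le\ell$. Suppose $|u|\le a$ on a path that joins the lines $\Re z=x-2\ell$ and $\Re z=x+2\ell$ and lies in $\{\Im z<y\}$. Then
$$|u(x+\I y)|\le a+C_0\,\frac y\ell\,[u]_{x,3\ell}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $x=0$ and $\ell=1$. Part (i) is the mean value property on $D(z,\Im z/2)$.

For (ii), put $A:=27[u]_{0,3}$. By Fubini's theorem there are $x_1\in[-2,-1]$ and $x_2\in[1,2]$ with
$$\int_0^3|u(x_k+\I\eta)|\,\eta\,d\eta\le A,\qquad k=1,2.$$
The path contains a compact piece $\Gamma$ that crosses the rectangle $(x_1,x_2)\times(0,2)$ from left to right. Run Brownian motion from $\I y$ until it hits $\Gamma$ or the boundary of the rectangle. It starts above $\Gamma$, so it cannot descend below the lowest height of $\Gamma$ before it is stopped. Hence it remains in a compact subset of $\C^+$, and $u(\I y)$ is the expected value of $u$ at the stopping point.

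The points of $\Gamma$ contribute at most $a$. The top side is reached with probability at most $y/2$, and $|u|\le CA$ there by (i). The hitting density of the right side at height $\eta$ is at most the exit density for the quadrant $\{\Re z<x_2,\ \Im z>0\}$, which by reflection is
$$\frac1\pi\Big(\frac{x_2}{x_2^2+(\eta-y)^2}-\frac{x_2}{x_2^2+(\eta+y)^2}\Big)\le2y\eta .$$
So the right side contributes at most $2yA$, and the same holds for the left side.
\end{proof}

\begin{lemma}[Barrier]\label{lem:barrier}
There is an absolute constant $c_0>0$ with the following property. Let $u$ be real and harmonic on $\C^+$, and suppose $[u-b]_{x,10\ell}\le c_0|b|$ for some real $b\ne0$. Then every path in $\{|u|\le|b|/2\}$ that meets $B(x,\ell)$ is contained in $B(x,6\ell)$.
\end{lemma}

\begin{proof}
We may take $x=0$, $\ell=1$ and $b=1$. Fix $y\in(0,1)$ with $2C_0y<1/4$. If $c_0$ is small enough, then $[u]_{\pm3,3}\le2$ and, by Lemma \ref{lem:koebe}(i), $|u-1|\le1/4$ on $B(0,6)\cap\{\Im z\ge y\}$. While it is in $B(0,6)$, the path therefore stays below height $y$. If it leaves this box, then it crosses from $\Re z=1$ to $\Re z=5$, or from $\Re z=-1$ to $\Re z=-5$, below height $y$. Lemma \ref{lem:koebe}(ii) then gives $|u|\le1/2+2C_0y<3/4$ at one of the points $\pm3+\I y$, a contradiction.
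\end{proof}

We next consider holomorphic functions that are close to the identity at a given scale. For $s>0$, write $D_s:=D(\I s,s/2)$.

\begin{lemma}[Confinement]\label{lem:confine}
There is an absolute constant $c_1>0$ with the following property. Let $f$ be holomorphic on $\C^+$, and call $R>0$ \emph{regular} for $f$ if $[f-\id]_{0,10R}\le c_1R$.
\begin{enumerate}[(a)]
\item If $R$ is regular and $s\in[R,3R]$, then $f-\I s$ has exactly one zero in $D_s$, counted with multiplicity, and none on $\partial D_s$.
\item Let $R$ be regular. A path in $\{\Re f=0\}$ that meets $B(0,R)$ and is not contained in $B(0,2R)$ passes through the zero in (a) for some $s\in[R,3R]$.
\item Suppose every $R\in[R_1,R_2]$ is regular, where $R_2\ge2R_1$. Let $\sigma$ be a path, defined on an interval containing $[R_1,R_2]$, with $f(\sigma(s))=\I s$ and $\sigma(R_2)\in D_{R_2}$. Then $\sigma(s)\in D_s$ for $s\in[R_1,R_2]$, and $\sigma(s)\in B(0,4R_1)$ for $s\le R_1$.
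\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) we may take $R=1$. Fix $\ell<1/6$ with $10\ell\le c_0$. If $c_1$ is small enough, then $[\Re f\mp2]_{\pm2,10\ell}\le2c_0$ and, by Lemma \ref{lem:koebe}(i),
\begin{equation}\label{eq:close}
|f-\id|\le1/10\quad\text{on }B(0,6)\cap\{\Im\zeta\ge\ell\}.
\end{equation}
Part (a) follows from Rouch\'e's theorem.

The path in (b) meets the top or a lateral side of $B(0,2)$ at some point $\zeta$. It is not contained in either of the boxes $B(\pm2,6\ell)$, so by Lemma \ref{lem:barrier} it avoids both boxes $B(\pm2,\ell)$. Thus \eqref{eq:close} applies at $\zeta$ and gives $|\Re\zeta|\le1/10$. It follows that $\Im\zeta=2$ and $f(\zeta)=\I s$, with $|s-2|\le1/10$ and $\zeta\in D_s$.

In (c), the continuous function $|\sigma(s)-\I s|-s/2$ is negative at $R_2$, and by (a) it does not vanish on $[R_1,R_2]$. This proves the first claim. For the second, apply (b) with $R=2R_1$ to the part of $\sigma$ where $s\le R_1$.
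\end{proof}

The last lemma will show that level curves land, and that their landing points are stable.

\begin{lemma}[Short arcs]\label{lem:short}
Let $f_n$ be holomorphic functions on $\C^+$ that converge locally uniformly to $f$, with $\limsup_n[f_n]_{0,L}<\infty$ for every $L$. Suppose that for each rational $x$ we have $|\Re f(x+\I2^{-k})|>1$ for all large $k$. Then for every $L\ge1$ and $\delta\in(0,1)$ there is $S>0$ such that, for large $n$, every path in $\{\Re f_n=0,\ |f_n|\ge S\}$ that meets $B(0,L)$ has diameter at most $\delta$.
\end{lemma}

\begin{proof}
Put $\ell:=\delta/10$. Choose rationals $x_1<\dots<x_p$ with gaps at most $\ell$, such that $x_1\le-L-1$ and $x_p\ge L+1$. There is $A$ with $[f_n]_{x_i,3\ell}\le A$ for all $i$ and all large $n$. Choose $y=2^{-k}\le\ell$ so small that $C_0Ay/\ell<1$ and $|\Re f(x_i+\I y)|>1$ for all $i$. For large $n$, the last inequality also holds for $f_n$.

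Let $S$ exceed the supremum of all the $|f_n|$ on the compact set $B(0,L+1)\cap\{\Im\zeta\ge y\}$. While it is in $B(0,L+1)$, a path as in the statement stays below height $y$. By Lemma \ref{lem:koebe}(ii) with $a=0$, it cannot cross any of the strips $|\Re\zeta-x_i|\le2\ell$ there. So it never leaves $B(0,L+1)$, and its real part varies by at most $5\ell$.
\end{proof}

\section{Proof of Theorem \ref{thm:rigid}}\label{sec:proof:rigid}

We use the following standard estimates.

\begin{theorem}[Local semicircle laws \cite{BEKYY,EKYY,KY}]\label{thm:local}
Assume condition {\bf C}, fix $\eps,K>0$, and let $x,y$ be deterministic unit vectors. With overwhelming probability, uniformly in $x$ and $y$, the bounds
$$|x^*\mat G(z)y-m(z)x^*y|\le\frac{n^{\eps/2}}{\sqrt{n\eta}},\qquad\Big|\frac1n\tr\mat G(z)-m(z)\Big|\le\frac{n^\eps}{n\eta}$$
hold for all $z=E+\I\eta$ with $|E|\le K$ and $n^{-1+\eps}\le\eta\le K$. In addition, with overwhelming probability, $\|\mat H\|\le3$ and
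\begin{equation}\label{eq:count}
\sup_{E\in\R}\Big|\#\{j:\lambda_j(0)\le E\}-n\int_{-\infty}^E\rho_{\mathrm{sc}}(x)\,dx\Big|\le n^\eps .
\end{equation}
\end{theorem}

The first bound is \cite[Theorem 2.12 and Remark 2.6]{BEKYY}, and the others are in \cite{EKYY}. Those papers assume that the variances in each row sum to one. This is achieved by multiplying $\mat H$ by a scalar $1+O(1/n)$, which does not affect the stated bounds.

Fix a small $\eps>0$, and put $\eta_0:=n^{-1+\eps}$, $T:=10/\sin\varphi$ and $K:=T+4$. Let $\Omega$ be the event in Theorem \ref{thm:local} with $x=y=v$. For the rest of this section we work on $\Omega$ and take $n$ large.

We first extend the bound on $g-m$ down to the real axis. For $|E|\le K$ we have $|g(E+\I\eta_0)|\le2$. The spectral theorem shows that $|g'(E+\I\eta)|\le\eta^{-1}\Im g(E+\I\eta)$ and that $\eta\Im g(E+\I\eta)$ increases with $\eta$. Hence $|g'(E+\I\eta)|\le2\eta_0/\eta^2$ for $\eta\le\eta_0$. Integrating, we obtain
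\begin{equation}\label{eq:alleta}
|g(z)-m(z)|\le\sqrt{\eta_0/\eta}+5\eta_0/\eta\qquad\text{for }|E|\le K,\ 0<\eta\le K.
\end{equation}
Consequently,
\begin{equation}\label{eq:boxlaw}
[g-m]_{x,\ell}\le C\sqrt{\eta_0/\ell}\qquad\text{for }|x|\le3,\ \eta_0\le\ell\le1.
\end{equation}

Near $E_0$ we use the rescaled functions
\begin{equation}\label{eq:fn}
f_n(\zeta):=\frac\I\kappa\big(1+\theta g(E_0+r\zeta)\big),\qquad F_n(\zeta):=\frac{\I\theta}\kappa(g-m)(E_0+r\zeta).
\end{equation}
By \eqref{eq:criterion}, every nonconstant trajectory, rescaled as in \eqref{eq:gamman}, solves $f_n(\zeta)=\I s$ for $-\infty<s<\kappa^{-1}$. From \eqref{eq:m} we find $\theta m(E_0)=-1$ and $\theta m'(E_0)=1/(2\I\sin\varphi)$. Taylor's theorem then gives
\begin{equation}\label{eq:taylor}
f_n(\zeta)=\zeta+F_n(\zeta)+O(\kappa|\zeta|^2)\qquad\text{for }|\zeta|\le c/\kappa .
\end{equation}

\begin{lemma}\label{lem:track}
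There is a constant $c_2>0$ such that, on $\Omega$ and for large $n$, every $s\in[n^\eps,c_2/\kappa]$ is regular for $f_n$ and satisfies $\gamma_n(s)\in D_s$.
\end{lemma}

\begin{proof}
By \eqref{eq:boxlaw} and \eqref{eq:taylor},
$$[f_n-\id]_{0,10s}\le C\big(n^{\eps/2}s^{-1/2}+\kappa s^2\big).$$
This is at most $c_1s$ in the stated range if $c_2$ is small. By Lemma \ref{lem:confine}(c), it remains to check that $\gamma_n(s_1)\in D_{s_1}$ for $s_1:=c_2/\kappa$. This value of $s$ corresponds to the time $t_1:=(1-c_2)^{-1}$.

Put $z_t:=t\theta+\overline\theta/t$ and $h:=\frac12\Im z_{t_1}>0$, and let $t\in[t_1,T]$. Note that $|\lambda_*(t)|\le K$. If $\Im\lambda_*(t)\ge h$, then \eqref{eq:criterion} and \eqref{eq:alleta} give $m(\lambda_*(t))=-\overline\theta/t+o(1)$. By \eqref{eq:m} this means $\lambda_*(t)=z_t+o(1)$, and so $\Im\lambda_*(t)\ge2h-o(1)$. The errors are uniform in $t$. Since $\Im\lambda_*(T)\ge7>h$ by Lemma \ref{lem:criterion}, continuity yields $\lambda_*(t_1)=z_{t_1}+o(1)$. Finally,
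$$z_{t_1}-E_0=2\I c_2\sin\varphi+O(c_2^2),$$
so $\gamma_n(s_1)=\I s_1+O(c_2s_1)+o(s_1)$. This lies in $D_{s_1}$ if $c_2$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Constant trajectories satisfy the claim trivially. Let $\lambda_j$ be nonconstant, and put $x:=\lambda_j(0)$ and $d:=|x-E_0|\le5$. For $t>0$, the trajectory lies in the zero set of the harmonic function $u:=\Im(\theta g)$.

Let $b:=\Im(\theta m(x))$. Then $b=\sin(\psi-\varphi)$ if $x=2\cos\psi$ with $0\le\psi\le\pi$, and $b=m(x)\sin\varphi$ if $2\le|x|\le3$. Hence $|b|\ge cd$. The function $m$ is Lipschitz near $E_0$ and uniformly continuous on bounded subsets of the closed upper half-plane. So there is a constant $c_3>0$ such that
$$\sup_{z\in B(x,10\ell)}|m(z)-m(x)|\le\tfrac12c_0|b|\qquad\text{whenever }\ell\le c_3d .$$

Take $\ell:=C_1\eta_0/d^2$ with $C_1$ a large constant. There is a constant $C_2$ such that $\ell\le c_3d$ whenever $d\ge C_2\eta_0^{1/3}$. Suppose first that $d$ is in this range. Then \eqref{eq:boxlaw} gives $[g-m]_{x,10\ell}\le\frac12c_0|b|$, and thus $[u-b]_{x,10\ell}\le c_0|b|$. The trajectory meets $B(x,\ell)$ for small $t$, so Lemma \ref{lem:barrier} implies
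$$\sup_{t\ge0}|\lambda_j(t)-\lambda_j(0)|\le\frac{Cn^\eps}{nd^2}.$$
In particular $j\ne j_*$, which proves the bound on $\lambda_*(0)$.

Now suppose $d<C_2\eta_0^{1/3}$ and $j\ne j_*$. Put $R:=n^\eps$. The rescaled trajectory meets $B(0,R)$. If it left $B(0,2R)$, then by Lemma \ref{lem:confine}(b) it would equal, for some $s\in[R,3R]$, the unique zero of $f_n-\I s$ in $D_s$. By Lemma \ref{lem:track}, this zero is $\gamma_n(s)$. It is a simple eigenvalue by Lemma \ref{lem:criterion}, so $j=j_*$, a contradiction. Therefore $\sup_t|\lambda_j(t)-\lambda_j(0)|\le Cn^{-1/3+\eps}$.

In both cases the displacement is at most $n^{3\eps}/(nd^2+n^{1/3})$. As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof of results in Section \ref{sec:curve}}\label{sec:proof:curve}

Throughout this section $f:=\id+F$, and $\|u\|_*:=\sup_{L\ge1}[u]_{0,L}$. By \eqref{eq:cov}, for $x\in\R$ and $a>0$,
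\begin{equation}\label{eq:scaling}
\zeta\mapsto\sqrt a\,F(x+a\zeta)\quad\text{has the same law as }F.
\end{equation}

\begin{lemma}\label{lem:as}
The following hold almost surely.
\begin{enumerate}[(i)]
\item $\|F\|_*<\infty$.
\item $f'$ does not vanish on $\{\Re f=0\}$.
\item For each rational $x$, we have $|\Re f(x+\I2^{-k})|>1$ for all large $k$.
\item $f$ is unbounded on every bounded path along which $\inf\Im\zeta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\E|F(\zeta)|^2=1/(2\Im\zeta)$, we have $\E[F]_{0,L}\le CL^{-1/2}$. Part (i) follows from $\|F\|_*\le8\sum_{k\ge0}[F]_{0,2^k}$.

The smooth Gaussian field $(\Re f,f')$ maps a planar domain into $\R^3$ and is nondegenerate at each point. By Bulinskaya's lemma \cite[Proposition 6.11]{AW}, it almost surely has no zero. This is (ii).

For (iii), note that $\Prob(|\Re f(x+\I2^{-k})|\le1)\le C2^{-k/2}$, and apply the Borel--Cantelli lemma.

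For (iv), it suffices to treat $F$ and paths in $B(0,L)$ for a fixed integer $L$. Write $y=2^{-k}$. By \eqref{eq:scaling} and Fernique's theorem, the supremum of $\sqrt y\,|F|$ over a square $\{|\Re\zeta-x|\le y/2,\ |\Im\zeta-y|\le y/2\}$ has a Gaussian tail, uniformly in $x$ and $y$. A union bound and the Borel--Cantelli lemma show that almost surely, for large $k$,
$$|F|\le ky^{-1/2}\quad\text{on }\{|\Re\zeta|\le L+1,\ |\Im\zeta-y|\le y/2\}.$$
Suppose that $|F|\le M$ on a path in $B(0,L)$ with $\inf\Im\zeta=0$. For all large $k$, the path contains a point $\zeta_0$ at height $y$ and joins it to $\partial D(\zeta_0,y/2)$. By Beurling's projection theorem and the two-constants theorem \cite{GM}, there is an absolute constant $\alpha\in(0,1)$ such that
$$\sqrt y\,|F|\le\sqrt y\,M^\alpha(ky^{-1/2})^{1-\alpha}\le y^{\alpha/4}\quad\text{on }D(\zeta_0,y/4)$$
for large $k$.

Fix an integer $p\ge4/\alpha$. The last disk contains $p$ consecutive points of $\I y+\frac y{8p}\mathbb Z$. By \eqref{eq:scaling}, the values of $\sqrt y\,F$ at $p$ consecutive points form a nondegenerate complex Gaussian vector with a fixed law. They are all at most $y^{\alpha/4}$ in modulus with probability $O(y^{p\alpha/2})=O(y^2)$. There are $O(1/y)$ choices of the points. By the Borel--Cantelli lemma, this almost surely happens for only finitely many $k$, so no such path exists.
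\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
We work on the event of Lemma \ref{lem:as}. Every $R\ge R_1:=\max\{1,\|F\|_*/c_1\}$ is regular for $f$. For $s\ge R_1$, let $\gamma(s)$ be the zero of $f-\I s$ in $D_s$. It is continuous in $s$ by Rouch\'e's theorem. By Lemma \ref{lem:koebe}(i) we have $|F|\le C\|F\|_*$ on $D_s$, so $\gamma(s)/s\to\I$.

By Lemma \ref{lem:as}(ii), $\gamma$ continues uniquely to a maximal interval $(s_-,\infty)$ as a solution of $f(\gamma(s))=\I s$. By Lemma \ref{lem:confine}(c), it stays in $B(0,4R_1)$ for $s\le R_1$. Suppose $s_->-\infty$. Then $f$ is bounded on this part of $\gamma$, which by Lemma \ref{lem:as}(iv) therefore stays in a compact subset of $\C^+$. There $|f'|$ is bounded below on $\{\Re f=0\}$, so $\gamma$ can be continued past $s_-$, a contradiction. Hence $s_-=-\infty$.

Any path with the properties in the theorem lies in $D_s$ for large $s$. It therefore agrees with $\gamma$ for large $s$, and then for all $s$.

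Finally, Lemma \ref{lem:short} with $f_n=f$ shows that the diameter of $\gamma((-\infty,-S])$ tends to zero as $S\to\infty$. So the limit $X$ exists. It is real because $|f(\gamma(s))|\to\infty$ as $s\to-\infty$.
\end{proof}

For $\omega\in\C^+$, let $k_\omega(\zeta):=(\omega-\overline\omega)/(\zeta-\overline\omega)$, so that $|k_\omega|\le2$. By \eqref{eq:cov},
\begin{equation}\label{eq:split}
F=F(\omega)k_\omega+F^\omega,
\end{equation}
where $F^\omega$ is independent of $F(\omega)$. Almost surely $\|F^\omega\|_*<\infty$.

\begin{proof}[Proof of Theorem \ref{thm:law}]
Replacing $F(\zeta)$ by $-\overline{F(-\overline\zeta)}$ preserves the law of $F$ and replaces $\gamma$ by $-\overline\gamma$. Thus $X$ is symmetric.

\emph{Absence of atoms.} We first claim that $\Prob([\Re F-b]_{0,10}\le c_0b)>0$ for some $b\ge1$. Choose $M$ so large that $|k_{\I M}-2|\le c_0$ on $B(0,10)$. Choose $A$ so that $[F^{\I M}]_{0,10}\le A$ with positive probability. If this bound holds and $|F(\I M)-b/2|\le1$, then \eqref{eq:split} gives
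$$[\Re F-b]_{0,10}\le c_0b/2+2+A.$$
The claim follows by taking $b$ large.

Now fix $x\in\R$, and put $F^{(k)}(\zeta):=2^{-k/2}F(x+2^{-k}\zeta)$. By \eqref{eq:scaling}, this is a stationary Gaussian sequence. The covariance of $F^{(0)}(\zeta)$ and $F^{(k)}(\omega)$ tends to zero as $k\to\infty$, so the sequence is ergodic. Hence, almost surely, $[\Re F^{(k)}-b]_{0,10}\le c_0b$ for infinitely many $k$.

On the bounded path $\gamma((-\infty,0])$, the function $\Re F=-\Re\id$ is bounded. So $2^{-k/2}|\Re F|\le b/2$ on this path for large $k$. If $X=x$, the path meets $B(x,2^{-k})$ for every $k$. Lemma \ref{lem:barrier} then places it inside $B(x,6\cdot2^{-k})$ for infinitely many $k$, which is impossible. Thus $\Prob(X=x)=0$.

\emph{Upper bound.} For $x>0$, put $\tilde f(\zeta):=f(x\zeta)/x$ and $\tilde\gamma(s):=\gamma(xs)/x$. Then $\tilde f(\tilde\gamma(s))=\I s$, the path $\tilde\gamma$ lands at $X/x$, and
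$$\tilde f=\id+x^{-3/2}\tilde F,$$
where $\tilde F$ has the law of $F$. If $\|\tilde F\|_*\le c_1x^{3/2}$, then every $R\ge1$ is regular for $\tilde f$, and Lemma \ref{lem:confine}(c) gives $|X|\le4x$. By Fernique's theorem,
$$\Prob(|X|>4x)\le\Prob(\|F\|_*>c_1x^{3/2})\le Ce^{-cx^3}.$$

\emph{Lower bound.} Let $\psi(\zeta):=-5k_\I(\zeta)=-10\I/(\zeta+\I)$. For fixed $\delta\in(0,1)$ and large $x$, the decomposition \eqref{eq:split} with $\omega=\I$ shows that the event
$$\|\tilde f-\id-\psi\|_*\le\delta$$
has probability at least $e^{-Cx^3}$, with $C$ depending on $\delta$. We claim that $X\ge x$ on this event if $\delta$ is a small enough constant.

Every $R\ge R_1:=\max\{4,11/c_1\}$ is regular for $\tilde f$. Therefore $\Im\tilde\gamma(R_1)>2$, and $\tilde\gamma(s)\in B(0,4R_1)$ for $s\le R_1$. If $X/x<1$, this part of $\tilde\gamma$ must meet the set
$$\Sigma:=\{a+\I:-4R_1\le a\le1\}\cup\{1+\I y:0<y\le1\}.$$
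We have
$$\Re(\id+\psi)(a+\I y)=a-\frac{10(y+1)}{a^2+(y+1)^2},$$
which is at most $-1$ on $\Sigma$ and is continuous at the point $1$, with value $-4$. Choose $\ell<1/6$, and then $\delta$, so small that $[\Re\tilde f+4]_{1,10\ell}\le4c_0$. By Lemma \ref{lem:barrier}, $\tilde\gamma$ avoids $B(1,\ell)$. After decreasing $\delta$, Lemma \ref{lem:koebe}(i) gives $\Re\tilde f<0$ on the rest of $\Sigma$. So $\tilde\gamma$ does not meet $\Sigma$, which proves the claim.
\end{proof}

\section{Proof of results in Section \ref{sec:origin}}\label{sec:proof:origin}

We need the Gaussian fluctuations of the function $F_n$ in \eqref{eq:fn}, together with a variance bound that does not lose a factor $n^\eps$.

\begin{lemma}\label{lem:clt}
Assume condition {\bf C}. The finite-dimensional distributions of $F_n$ converge to those of $F$. Moreover, there is $\delta\in(0,1/12]$ such that, for large $n$,
$$\E|F_n(\zeta)|^2\le\frac C{\Im\zeta}\qquad\text{whenever }|\zeta|\le2n^\delta\text{ and }\Im\zeta\ge n^{-\delta}.$$
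\end{lemma}

Statements of this kind are familiar. See \cite{KY} for resolvent entries outside the spectrum, \cite{CES} for mesoscopic functions of Wigner matrices, and \cite{FI} for the Gaussian power series in a unitary analogue of \eqref{eq:model}. We prove the version stated here in Appendix \ref{app:clt}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta$ be as in Lemma \ref{lem:clt}, and let $\Omega$ be the event from Section \ref{sec:proof:rigid} for a small fixed $\eps<\delta$. Define
$$M_n:=\sup_{1\le L\le n^\delta}L^{-1/2}[f_n-\id]_{0,L}$$
on $\Omega$, and $M_n:=\infty$ off $\Omega$.

We claim that $M_n$ is bounded in probability. Let $1\le L\le n^\delta$. By Lemma \ref{lem:clt}, the part of $B(0,L)$ above height $n^{-\delta}$ contributes $O(L^{-1/2})$ to the expectation of $[F_n]_{0,L}$. Below that height, \eqref{eq:alleta} shows that on $\Omega$,
$$|F_n(\zeta)|\Im\zeta\le C\big(n^{\eps/2}\sqrt{\Im\zeta}+n^{-1/3+\eps}\big)\le C.$$
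Since $\kappa L^2=O(1)$, it follows from \eqref{eq:taylor} that $\E\big([f_n-\id]_{0,L}\mathbf 1_\Omega\big)\le C$. Summing over dyadic scales gives $\E(M_n\mathbf 1_\Omega)\le C$, and the claim follows.

By Lemma \ref{lem:koebe}(i) and Montel's theorem, the $f_n$ are therefore tight for locally uniform convergence. By \eqref{eq:taylor} and Lemma \ref{lem:clt}, they converge in distribution to $f=\id+F$.

It suffices to prove the theorem along a further subsequence of any given subsequence. By Skorokhod's theorem, we may thus assume that almost surely $f_n\to f$ locally uniformly and $M_n$ converges to a finite limit. We enlarge the probability space so that it also carries $\gamma_n$, with the original joint law of $(f_n,M_n,\gamma_n)$. Fix an outcome for which these limits and Lemma \ref{lem:as} hold. We show that $\gamma_n\to\gamma$ uniformly on $[-\infty,S]$, in three steps.

First, choose $R_1\ge\max\{S,1\}$ so large that every $R\ge R_1$ is regular for $f$ and, for large $n$, every $R\in[R_1,n^\eps]$ is regular for $f_n$. This is possible because $[f_n-\id]_{0,10R}\le M_n\sqrt{10R}$ in that range. Lemma \ref{lem:track} gives $\gamma_n(n^\eps)\in D_{n^\eps}$, and so $\gamma_n(R_1)\in D_{R_1}$ by Lemma \ref{lem:confine}(c). Any limit point of $\gamma_n(R_1)$ is a zero of $f-\I R_1$ in the closure of $D_{R_1}$. By Lemma \ref{lem:confine}(a), it follows that $\gamma_n(R_1)\to\gamma(R_1)$.

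Second, let $S'>0$. The derivative $f'$ does not vanish on the compact arc $\gamma([-S',R_1])$. For every small $\rho>0$, the function $|f-\I s|$ is therefore bounded below on $\partial D(\gamma(s),\rho)$, uniformly for $s\in[-S',R_1]$. For large $n$ the same is true of $|f_n-\I s|$, so $|\gamma_n(s)-\gamma(s)|$ never equals $\rho$ on this interval. It is smaller than $\rho$ at $s=R_1$, hence everywhere. Thus $\gamma_n\to\gamma$ uniformly on $[-S',R_1]$.

Third, let $\delta'\in(0,1)$, and recall that $\gamma(s)\in B(0,4R_1)$ for $s\le R_1$. Apply Lemma \ref{lem:short} with $L=4R_1+1$, both to $(f_n)$ and to the constant sequence $f$. Together with the second step, it gives an $S'$ such that $\gamma((-\infty,-S'])$ and, for large $n$, $\gamma_n((-\infty,-S'])$ have diameter at most $\delta'$. Therefore
$$\limsup_{n\to\infty}\ \sup_{-\infty\le s\le R_1}|\gamma_n(s)-\gamma(s)|\le2\delta'.$$
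Letting $\delta'\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:index}]
We have $\int_{-\infty}^{E_0}\rho_{\mathrm{sc}}=q$ and $\rho_{\mathrm{sc}}(E_0)=\pi^{-1}\sin\varphi$. By \eqref{eq:count} and Theorem \ref{thm:rigid}, with overwhelming probability,
$$j_*=n\int_{-\infty}^{\lambda_*(0)}\rho_{\mathrm{sc}}(x)\,dx+O(n^\eps)=qn+\frac{nr\sin\varphi}\pi\,\gamma_n(-\infty)+O(n^{1/3+2\eps}).$$
The first claim follows from Theorem \ref{thm:main}. The second holds because the distribution function of $X$ is continuous, so the distribution functions converge uniformly.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:clt}}\label{app:clt}

We use the cumulant expansion, following the approach of \cite{HK,LP}. For $0<\delta\le1/12$, let
$$\mathcal D:=\{E_0+r\zeta:|\zeta|\le2n^\delta,\ |\Im\zeta|\ge n^{-\delta}\},\qquad Y(z):=n^{1/3}(g(z)-m(z)).$$
Note that $\overline{Y(z)}=Y(\overline z)$. If $z$ and $z'$ lie in opposite half-planes, put
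$$\Gamma(z,z'):=\frac2\beta\,n^{-1/3}\,m(z)m(z')\,\frac{m(z)-m(z')}{z-z'},$$
and otherwise put $\Gamma(z,z'):=0$. We will show that for each $p\ge0$ there is $C_p$, independent of $\delta$, such that uniformly for $z,z_1,\dots,z_p\in\mathcal D$,
\begin{equation}\label{eq:wick}
\E\,Y(z)\Phi=\sum_{k=1}^p\Gamma(z,z_k)\,\E\,\Phi_k+O(n^{-1/6+C_p\delta}),
\end{equation}
where $\Phi:=\prod_{l=1}^pY(z_l)$ and $\Phi_k:=\prod_{l\ne k}Y(z_l)$.

This implies the lemma. Indeed, $F_n(\zeta)=\I\theta(\beta/2)^{1/3}Y(E_0+r\zeta)$. Taking $p=1$, $z_1=\overline z$ and $\delta$ small gives the variance bound. For fixed $\zeta,\omega\in\C^+$, the definitions in \eqref{eq:scales} give
$$(\beta/2)^{2/3}\,\Gamma(E_0+r\zeta,E_0+r\overline\omega)\longrightarrow\frac\I{\zeta-\overline\omega}.$$
For fixed points we may take $\delta$ as small as we like. By induction on $p$, \eqref{eq:wick} then shows that the mixed moments of $F_n$ and $\overline{F_n}$ converge to those given by Wick's rule and \eqref{eq:cov}. These moments determine the law of $F$.

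\subsection{A priori bounds}
We write $A\prec B$ if $|A|\le n^{C\delta}B$ with overwhelming probability, uniformly in all parameters, where $C$ depends only on $p$. All quantities below are bounded deterministically by powers of $n$, so such bounds pass to expectations.

Write $G_{xy}:=x^*\mat G(z)y$, where an index $a$ stands for the $a$th coordinate vector. Put $w_a:=|v_a|+n^{-1/3}$. On $\mathcal D$, Theorem \ref{thm:local} gives
$$Y\prec1,\qquad G_{ab}-m\mathbf 1_{a=b}\prec n^{-1/3},\qquad G_{av},G_{va}\prec w_a,\qquad\tfrac1n\tr\mat G-m\prec n^{-2/3}.$$
Cauchy's estimate gives $g'\prec1$. We will also use the elementary bounds
\begin{equation}\label{eq:sums}
\begin{aligned}
&\textstyle\sum_aw_a\le Cn^{2/3},&&\textstyle\sum_aw_a^2\le Cn^{1/3},&&\textstyle\sum_aw_a^3\le C,\\
&\textstyle\sum_a|v_a|\le n^{1/2},&&\textstyle\sum_a|v_a|w_a\le Cn^{1/6},&&\textstyle\sum_a|v_a|w_a^2\le C.
\end{aligned}
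\end{equation}

Since $\mat H\mat G=\mat I+z\mat G$, we have
\begin{equation}\label{eq:start}
\E(1+zg)\Phi=\sum_{a,b}\overline{v_a}\,\E\,H_{ab}G_{bv}\Phi .
\end{equation}
For a real random variable $h$ with cumulants $\mathfrak c_q$ and a smooth function $\phi$, the cumulant expansion \cite[Proposition 3.1]{LP} reads
$$\E\,h\phi(h)=\sum_{q=0}^{q_0}\frac{\mathfrak c_{q+1}}{q!}\E\,\phi^{(q)}(h)+O_{q_0}\big(\E|h|^{q_0+2}\sup|\phi^{(q_0+1)}|\big).$$
For complex $h$ the same formula holds with joint cumulants of $h,\overline h$ and derivatives in $h,\overline h$; see \cite[Section 7]{HK}. We apply it to each $H_{ab}$ in \eqref{eq:start}. The term $q=0$ vanishes, and the terms of order $q$ have coefficients $O(n^{-(q+1)/2})$.

For any Hermitian matrix we have $\|\mat G\|\le Cn^{1/3+\delta}\le Cn^{5/12}$ on $\mathcal D$. Each additional order therefore gains a factor $Cn^{-1/12}$ in the remainder. The remainders sum to $O(n^{-1})$ once $q_0$ is large enough in terms of $p$.

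Below, $\partial$ denotes a derivative in $H_{ab}$ or $H_{ba}$. For $a=b$ we have $\partial^q(G_{av}\Phi)\prec n^{q/3}w_a$. By \eqref{eq:sums}, the diagonal terms of order $q\ge1$ therefore contribute
\begin{equation}\label{eq:diag}
\prec n^{-(q+1)/2+q/3+1/6}\le n^{-1/2}.
\end{equation}

\subsection{The terms with $q\ge2$}
We show that the off-diagonal terms of each order $q\ge2$ also contribute $\prec n^{-1/2}$. For $a\ne b$ and $j\ge1$,
$$\partial^jG_{bv}\prec w_a+w_b,\qquad\partial Y\prec n^{1/3}w_aw_b,\qquad\partial^jY\prec n^{1/3}(w_a^2+w_b^2).$$
Expand $\partial^q(G_{bv}\Phi)$ by the Leibniz rule. In a given term, let $i$ be the number of factors of $\Phi$ that are differentiated. Let $\mathcal S$ be the sum of this term over $a\ne b$, weighted by $\overline{v_a}$ and by the bounded cumulants of $\sqrt nH_{ab}$. We must show that $\mathcal S\prec n^{q/2}$. Each case uses \eqref{eq:sums} and $w_a\le2$.

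\begin{itemize}
\item If $i=q$, the term is $\prec n^{q/3}w_a^2w_b^3$, and so $\mathcal S\prec n^{q/3}$.
\item Suppose $i\le q-1$ and some factor of $\Phi$ is differentiated exactly once. The term is $\prec n^{(q-1)/3}(w_a+w_b)w_aw_b$, and so $\mathcal S\prec n^{(q+1)/3}\le n^{q/2}$.
\item Suppose $i\ge1$ and no factor of $\Phi$ is differentiated exactly once, so that $i\le q/2$. For $q\ge3$, the term is $\prec n^{q/6}(w_a^3+w_b^3)$, and $\mathcal S\prec n^{1+q/6}\le n^{q/2}$. For $q=2$, it is $\prec n^{1/3}w_b(w_a^2+w_b^2)$, and $\mathcal S\prec n$.
\item If $i=0$ and $q\ge3$, then $\mathcal S\prec\sum_{a,b}|v_a|(w_a+w_b)\prec n^{7/6}$.
\end{itemize}

There remains the case $i=0$, $q=2$. Every monomial in $\partial^2G_{bv}$ other than $G_{bb}G_{aa}G_{bv}$ contains $G_{ab}$ or $G_{ba}$, and is thus $\prec n^{-1/3}(w_a+w_b)$. The exceptional monomial equals $m^2G_{bv}$ up to an error of the same size. These terms and errors contribute $\prec n^{5/6}$. Finally, for bounded deterministic coefficients $c_{ab}$ we have $\sum_{b\ne a}c_{ab}G_{bv}=G_{xv}$, where $x$ is a deterministic vector of norm $O(\sqrt n)$. This is $\prec\sqrt n$ by Theorem \ref{thm:local}. Hence $\mathcal S\prec\sqrt n\sum_a|v_a|\le n$, as required.

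\subsection{The terms with $q=1$}
For $a\ne b$, the term of order one is $n^{-1}\E\,\partial_{ab}(G_{bv}\Phi)$, where the derivation $\partial_{ab}$ acts by
$$\partial_{ab}G_{xy}=-G_{xb}G_{ay}-\mathbf 1_{\beta=1}G_{xa}G_{by}.$$
As in \eqref{eq:diag}, we may include the indices $a=b$ in the sum at a cost $\prec n^{-1/2}$. When $\beta=1$, the matrix $\mat G$ is symmetric and $v$ is real. In both cases, summing over $a$ and $b$ gives
\begin{align*}
\E(1+zg)\Phi={}&-\E\Big(\frac gn\tr\mat G+\frac{\mathbf 1_{\beta=1}}ng'\Big)\Phi\\
&-\frac2\beta n^{-2/3}\sum_{k=1}^p\E\,\big(v^*\mat G(z_k)\mat G(z)v\big)g(z_k)\Phi_k+O(n^{-1/2+C\delta}).
\end{align*}
The expression in the first parentheses on the right equals $mg$, up to an error $\prec n^{-2/3}$. By \eqref{eq:m}, we have $1+(z+m)g=-n^{-1/3}Y/m$. Therefore
\begin{equation}\label{eq:almost}
\E\,Y(z)\Phi=\frac2\beta n^{-1/3}m(z)\sum_{k=1}^p\E\,\big(v^*\mat G(z_k)\mat G(z)v\big)g(z_k)\Phi_k+O(n^{-1/6+C\delta}).
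\end{equation}

By the resolvent identity, $v^*\mat G(z_k)\mat G(z)v$ is the difference quotient of $g$ at $z$ and $z_k$. If these points lie in the same half-plane, it is an average of $g'$ over a segment in $\mathcal D$, and so it is $\prec1$. Otherwise $|z-z_k|\ge cn^{-1/3-\delta}$, and it equals the difference quotient of $m$ up to an error $\prec1$. Substituting this into \eqref{eq:almost}, and using $g(z_k)-m(z_k)\prec n^{-1/3}$, we obtain \eqref{eq:wick}. \qed

\end{document}
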